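\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Graph sharing games: zero-one weights and hardness of approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob divide the vertices of a weighted graph between them, one vertex per turn, keeping connected the taken part (game T), the remaining part (game R), or both (game TR). Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr used exponentially large weights to prove that games R and TR are PSPACE-complete. They asked about game T and about weights $0$ and $1$. We answer both questions: for every $k$, all three games are PSPACE-complete on $k$-connected graphs with weights $0$ and $1$.

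For game R we find the smallest and the largest possible gain of Alice on such graphs with a given total weight $W>k$ and a given parity of the number of vertices, and we prove that telling these two extremes apart is PSPACE-hard. For game TR it is PSPACE-hard to tell which player gets all but one of the vertices of weight $1$. Both results hold for constant $W$. We show that game T has no such property unless $\mathrm{P}=\mathrm{PSPACE}$, but that for unbounded $W$ it is NP-hard to tell which player gets a $(1-\varepsilon)$ fraction of the weight.
\end{abstract}

\section{Introduction}

\subsubsection*{The three games.}
Let $G$ be a connected graph with nonnegative vertex weights of total $W$. Alice and Bob move in turns, Alice first. A move consists of taking one vertex and collecting its weight. Two restrictions may be imposed:
\begin{enumerate}
\item[(T)] after every move, the taken vertices induce a connected graph;
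\item[(R)] after every move, the remaining vertices, if any, induce a connected graph.
\end{enumerate}
This gives \emph{game T}, \emph{game R} and, with both restrictions, \emph{game TR}. Game TR is played on $2$-connected graphs, on which it always lasts until no vertex is left~\cite{CKMSV}. The \emph{value} $\val(G)$ of the game in question is the largest gain that Alice can guarantee. Alice \emph{wins} if $\val(G)>W/2$. A graph is \emph{even} or \emph{odd} according to its number of vertices, and it is a \emph{$\{0,1\}$-graph} if all its weights are $0$ or $1$.

\subsubsection*{Earlier work.}
On a cycle the three games coincide with the pizza game of Brown and Winkler, in which Alice can always secure $4W/9$~\cite{pizza1,pizza2}. Games on general graphs were introduced by Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr~\cite{CKMSV} and by Micek and Walczak~\cite{MW11,MW12}. Alice secures $W/2$ in game R on even trees~\cite{SS}, and a constant fraction of $W$ in game T on odd graphs with a forbidden subdivision~\cite{GMW}. See~\cite{Hollom} for later work on game R.

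Our starting point is a pair of theorems from~\cite{CKMSV}. The first says that in each of the three games, for all $k$ and $\varepsilon>0$, some $k$-connected graph has value at most $\varepsilon W$. The second says that deciding whether Alice wins is PSPACE-complete in games R and TR. That reduction uses exponentially large weights, and the winner is ahead by an exponentially small fraction of $W$. Problem~1 of~\cite{CKMSV}, repeated in~\cite{GMW}, asks for the complexity of game T. Problem~3 of~\cite{CKMSV} asks for the complexity of games R and TR on $\{0,1\}$-graphs. To our knowledge both have remained open. Polynomial algorithms are known for paths and cycles (see~\cite{BB}) and, by a result of Walczak reported in~\cite{GMW}, for game T on trees.

We solve the two problems. We also show that the graphs on which Bob gets almost everything are hard to distinguish from those on which Alice does. Here, distinguishing two cases is \emph{hard} for a complexity class if some polynomial reduction from a complete problem maps the yes-instances to one case and the no-instances to the other.

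\subsubsection*{Games R and TR.}
For game R we obtain the widest gap possible.

\begin{theorem}\label{thm_R}
Fix integers $k\ge1$ and $W\ge k+1$ and a parity. Let $\alpha=\lfloor k/2\rfloor+1$ if the parity is even and $\alpha=\lfloor k/2\rfloor$ if it is odd, and let $\beta=k-\alpha$. Consider game R on $k$-connected $\{0,1\}$-graphs of this parity and of total weight $W$.
\begin{enumerate}
\item[{\rm(1)}] Every such graph $G$ satisfies $\alpha\le\val(G)\le W-\beta$.
\item[{\rm(2)}] It is PSPACE-hard to distinguish $\val(G)=\alpha$ from $\val(G)=W-\beta$.
\end{enumerate}
\end{theorem}

In game TR the share of the loser does not even depend on $k$.

\begin{theorem}\label{thm_TR}
Fix integers $k\ge2$ and $W\ge3$, and consider game TR on $k$-connected $\{0,1\}$-graphs of total weight $W$. On even graphs it is PSPACE-hard to distinguish $\val(G)\le1$ from $\val(G)\ge W-1$. On odd graphs it is PSPACE-hard to distinguish $\val(G)\le2$ from $\val(G)=W$.
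\end{theorem}

In particular, deciding whether Alice wins is PSPACE-hard with only two vertices of nonzero weight in game R, and with only three in game TR.

\subsubsection*{Game T.}
In game T an available vertex stays available until it is taken, so a move never blocks another move. The reductions are therefore of a different kind.

\begin{theorem}\label{thm_T}
For every $k\ge1$, it is PSPACE-hard to decide whether Alice wins game T on a $k$-connected even $\{0,1\}$-graph.
\end{theorem}

The value of each game can be computed in polynomial space by searching the game tree. Theorem~\ref{thm_R} with $W=2k+1$, Theorem~\ref{thm_TR} with $W=5$ and Theorem~\ref{thm_T} thus give the following.

\begin{corollary}
For every $k\ge2$ and each of the games T, R and TR, deciding whether Alice wins on a $k$-connected $\{0,1\}$-graph is PSPACE-complete.
\end{corollary}

The value of game T is hard to approximate as well.

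\begin{theorem}\label{thm_gap}
Fix $k\ge1$, $\varepsilon\in(0,1/2)$ and a parity. In game T on $k$-connected $\{0,1\}$-graphs of this parity, it is NP-hard to distinguish $\val(G)\le\varepsilon W$ from $\val(G)\ge(1-\varepsilon)W$.
\end{theorem}

Here $W$ grows with the input. For $\varepsilon<1/4$, the next theorem shows that it cannot be replaced by a large constant unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm_alg}
Given a connected $\{0,1\}$-graph $G$ of total weight $W$, one can find in time $2^W|V(G)|^{O(1)}$ a player who can secure at least $(W-2)/4$ in game T.
\end{theorem}

For fixed $c$ and fixed $W>4c+2$, this separates $\val(G)\le c$ from $\val(G)\ge W-c$ in polynomial time. So Theorems~\ref{thm_R} and~\ref{thm_TR} do not extend to game T unless $\mathrm{P}=\mathrm{PSPACE}$.

\subsubsection*{Open problems.}
Theorem~\ref{thm_gap} gives only NP-hardness, and we have not been able to combine it with Theorem~\ref{thm_T}.

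\begin{problem}
Is the gap problem of Theorem~\ref{thm_gap} PSPACE-hard?
\end{problem}

The complexity of game R on trees, also raised in~\cite{CKMSV}, is not settled here.

\section{Proofs}

A vertex set is \emph{connected} if it induces a connected graph. To \emph{join} two sets is to add all edges between them. A vertex is \emph{available} if the player on turn may take it, and a set is \emph{exhausted} if all its vertices have been taken. The \emph{even player} is the one who moves when the number of remaining vertices is even: Alice on even graphs and Bob on odd graphs. The other is the \emph{odd player}.

Several devices are borrowed from the known examples that are bad for Alice. Leaves of weight $0$ guarding vertices of weight $1$ in game R, and leaves of weight $1$ in game T, appear in~\cite{CKMSV,MW11,MW12}. Vertices indexed by subsets are used to control parity in~\cite{MW12}. Two ways of raising the connectivity, by attaching vertices to all $k$-subsets of a set and by blowing vertices up to odd cliques, come from~\cite{CKMSV}.

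\subsection{The range of values in game R}

\begin{observation}\label{obs_outside}
If $K$ is a nonempty connected proper subset of the vertices of a connected graph $G$, then $G-v$ is connected for some $v\notin K$.
\end{observation}

\begin{proof}
Choose $v$ at the largest distance from $K$.
\end{proof}

\begin{observation}\label{obs_release}
Let $G$ and $G-v$ be connected. If $y$ is a cut vertex of $G$ but not of $G-v$, then $y$ is the only neighbor of $v$.
\end{observation}

\begin{proof}
The graph $G-y$ is disconnected and $G-y-v$ is not, so $\{v\}$ is a component of $G-y$.
\end{proof}

The next fact is also used in~\cite{CKMSV}.

\begin{lemma}\label{lem_even}
When the even player is on turn in game R, he can ensure that he gets any prescribed remaining vertex $y$.
\end{lemma}

\begin{proof}
If $y$ is available, he takes it. Otherwise let $K$ consist of $y$ and two of its neighbors that $y$ separates. As $|K|$ is odd, Observation~\ref{obs_outside} gives him a move outside $K$. Then $y$ is still a cut vertex, so the opponent cannot take it, and the argument repeats.
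\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_R}(1)]
In the first $k-1$ turns every remaining vertex is available. During them Alice can collect $\lfloor k/2\rfloor$ and Bob can collect $\lfloor(k-1)/2\rfloor$. At the next turn of the even player at most $k<W$ vertices are gone, so he gets one more unit by Lemma~\ref{lem_even}. The totals are $\alpha$ for Alice and $\beta$ for Bob.
\end{proof}

\subsection{Proof of Theorems~\ref{thm_R}(2) and~\ref{thm_TR}}

In the \emph{Maker--Breaker game} on a hypergraph, two players alternately claim its elements, Maker first. Maker wins if he claims all elements of some edge, and Breaker wins otherwise. Deciding the winner is PSPACE-complete by a theorem of Schaefer~\cite{Schaefer}; see also~\cite{RW}. We say that a player wins \emph{against a head start $k$} if he wins when his opponent may claim up to $k$ elements before his first move and up to one element after each of his moves.

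\begin{lemma}\label{lem_MB}
Let $k$ be fixed. From a hypergraph $H_0$ one can construct in polynomial time a hypergraph $H$ such that the winner on $H_0$ wins on $H$ against a head start $k$.
\end{lemma}

\begin{proof}
We use the standard fact that a player is harmed neither by his own extra moves nor by moves that the opponent skips. Let $H_1$ consist of two disjoint copies of $H_0$. The winner on $H_0$ wins on $H_1$ as the second player: Maker starts in an untouched copy, and Breaker answers each move in the same copy. Take $2k+1$ disjoint copies of $H_1$, and let the edges of $H$ be all unions of $k+1$ edges from distinct copies. The head start leaves $k+1$ copies untouched, and the winner plays as the second player in each of them. If he is Maker, he completes an edge in $k+1$ copies. If he is Breaker, Maker completes an edge in at most $k$ copies.
\end{proof}

Let $H=(X,E)$ be given by Lemma~\ref{lem_MB}; we may assume that $X\ne\emptyset$. For game TR we may also assume that $k\ge5$. The even player will act as Maker and the odd player as Breaker.

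The vertices of weight $1$ will be held together in two ways: by a set $Z$, of which one vertex suffices, and by sets $A_i,B_i$, of which two vertices per unit of weight are needed. These two structures have different parities, and the one that survives decides the whole game. The game on $H$ determines whether $Z$ can be removed in time.

\subsubsection{The construction}

The vertices of weight $1$ are $y_1,\dots,y_W$. For game R let $Y_i=\{y_i\}$. For game TR let $Y_i$ be a clique of $2k+1$ vertices of weight $0$, joined to $y_i$. The graph $G$ consists of the following sets, arranged in five levels.
\begin{enumerate}
\item The sets $Y_i\cup\{y_i\}$; two sets $P_x,Q_x$ of size $k$ for each $x\in X$; and, for game TR only, a vertex $u$.
\item For game R only, a set $L_S$ for each $k$-element subset $S$ of $\{y_1,\dots,y_W\}$.
\item A set $Z$.
\item Sets $A_i$ and $B_i$ for $1\le i\le W$.
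\item A set $C_e$ for each $e\in E$ and a set $D_x$ for each $x\in X$.
\end{enumerate}
For $j\ge2$, each set of level $j$ has $n_j+3$ vertices, where $n_j$ is the total number of vertices in the lower levels. If necessary, we enlarge one set $D_x$ by a vertex to get the required parity. Let $L$, $A$ and $B$ be the unions of the sets $L_S$, $A_i$ and $B_i$, respectively.

Make $Z$ and $B$ cliques. Join $A_i$ to $Y_i$ and to $B_i$. Join $P_x\cup Q_x$ to $B$ and to $D_x$. Join $C_e$ to $P_x$ for each $x\in e$. Join $Z$ to all the sets $Y_i,A_i,B_i,P_x,Q_x,C_e$. For game R, join $L_S$ to $S$. For game TR, join $u$ to all other vertices of weight $0$. As $k$ and $W$ are fixed, the construction takes polynomial time.

Call a vertex \emph{outer} if it lies in $L$ or in some $D_x$, or if it is one of the $y_i$ in game TR. All other vertices lie in $Z$ or are joined to $Z$. The outer vertices are pairwise nonadjacent and have no neighbors in $Z\cup A$. This gives the following.

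\begin{observation}\label{obs_conn}
A vertex set is connected if it meets $Z$ and each of its outer vertices has a neighbor in it. \qed
\end{observation}

Since $|Z|\ge k$ and every outer vertex has at least $k$ neighbors, $G$ is $k$-connected.

The player whose role (Maker or Breaker) wins on $H$ is called the \emph{favorite}. The other player is the \emph{opponent}.

\begin{observation}\label{obs_levels}
Let $j\ge2$. As long as the favorite has taken only vertices of levels below $j$, every set of level at least $j$ has at least two remaining vertices.
\end{observation}

\begin{proof}
The opponent has made at most $n_j+1$ moves.
\end{proof}

\subsubsection{Starting the game}

Call a position \emph{safe} if no vertex of weight $1$ is available. The favorite begins with an \emph{opening} that leads to a safe position.

In game R he takes vertices of weight $1$ until the two players together have taken $k-1$ of them. These moves are legal by Observations~\ref{obs_conn} and~\ref{obs_levels}. Let $S_0$ be the set of these $k-1$ vertices. Every remaining $y_i$ now has a leaf neighbor in $L_{S_0\cup\{y_i\}}$, so it is a cut vertex and the position is safe.

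In game TR the purpose of the opening is to have $u$ taken. If the favorite is Alice, she starts with $u$. Suppose that he is Bob. If Alice starts outside the sets $Y_i\cup\{y_i\}$, he takes $u$ unless she has just done so. If she starts in $Y_i\cup\{y_i\}$, he takes $y_i$ if it remains, and a vertex of $Y_i$ otherwise. By (T), her second move is not in another set $Y_j\cup\{y_j\}$. He then takes $u$ unless she has just done so. These at most four moves satisfy (R) because $k\ge5$. From now on (T) does not restrict the vertices of weight $0$. A vertex $y_i$ is never a cut vertex, as its neighbors form a clique. So a position is safe exactly when $Y_i$ is untouched for every remaining $y_i$, and this holds after the opening.

In both games, suppose that a move of the opponent turns a safe position into an unsafe one. Then exactly one $y_i$ has become available, and the move was made at a neighbor of $y_i$; in game R this is Observation~\ref{obs_release}. The favorite always answers by taking $y_i$. This restores safety, since no two vertices of weight $1$ are adjacent. His other turns after the opening are called \emph{free}. He uses them in the four phases below.

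\subsubsection{Choosing the parity}

\paragraph{Phase 1.}
We regard $x\in X$ as claimed by the player who first takes a vertex of $P_x\cup Q_x$. Put $(F_x,F'_x)=(P_x,Q_x)$ if the favorite is Maker, and $(F_x,F'_x)=(Q_x,P_x)$ if he is Breaker. In a free turn he follows the first applicable rule.
\begin{enumerate}
\item[1)] If the opponent has just played in $F'_x$, where $x$ is claimed by the favorite and $F_x$ is not exhausted, take a vertex of $F_x$.
\item[2)] If some element is unclaimed, choose an unclaimed $x$ by the winning strategy on $H$ and take a vertex of $F_x$.
\item[3)] Take a remaining vertex of $F_x$ for some $x$ claimed by the favorite.
\end{enumerate}
The phase ends when no rule applies.

Moves in $P_x\cup Q_x$ preserve safety, so each such move of the opponent is followed by a free turn. By (R), nobody can exhaust $P_x\cup Q_x$ while two vertices of $D_x$ remain. It follows by induction that after each move made by these rules, fewer vertices remain in $F_x$ than in $F'_x$ for every $x$ claimed by the favorite. In particular these moves leave a neighbor for $D_x$, and they are legal by Observations~\ref{obs_conn} and~\ref{obs_levels}.

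The opponent claims at most $k$ elements before the first use of rule 2), and at most one between consecutive uses. By Lemma~\ref{lem_MB}, the phase therefore ends as follows.
\begin{itemize}
\item If the favorite is Maker, there is an edge $e$ such that $P_x$ is exhausted for all $x\in e$.
\item If he is Breaker, every edge contains an element $x$ such that $Q_x$ is exhausted.
\end{itemize}

\paragraph{Phase 2 (game R only).}
The favorite takes vertices of $L$ having at least two remaining neighbors, as long as there are any. By Observation~\ref{obs_levels} the set $Z$ is not exhausted, so these moves are legal. They preserve safety by Observation~\ref{obs_release}. Afterwards all remaining vertices of $L$ are leaves.

\paragraph{Phase 3.}
If the favorite is Maker, he exhausts $A$. Let $e$ be the edge obtained in Phase 1. By Observation~\ref{obs_levels}, two vertices of $C_e$ remain throughout this phase. All their remaining neighbors lie in $Z$, so (R) prevents $Z$ from being exhausted. His moves are thus legal by Observation~\ref{obs_conn}.

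If the favorite is Breaker, he exhausts $Z$. Throughout this phase two vertices remain in every set of levels 4 and 5. We check that the remaining vertices outside $Z$ form a connected set. The remaining part of the clique $B$ is adjacent to all remaining vertices of the sets $A_i$, $P_x$ and $Q_x$, and it is connected to those of $Y_i$ through $A_i$. Each edge $e$ contains an $x$ with $Q_x$ exhausted. Then $P_x$ is not exhausted because of $D_x$, so $C_e$ is attached through $P_x$. Finally, by (R) each remaining outer vertex has a remaining neighbor, which is neither outer nor in $Z$. Since $Z$ is joined to $B$, every remaining vertex of $Z$ is available.

In both cases the favorite takes vertices that lie in no $Y_i$ and have a remaining neighbor of weight $0$. Hence he preserves safety.

\subsubsection{Finishing the game}

\paragraph{Phase 4.}
Consider a free turn, and let $I$ be the set of indices $i$ such that $y_i$ remains. Suppose first that $|I|\ge2$. A path between two vertices of weight $1$ in the remaining graph avoids $L$, by Phase 2. If the favorite is Maker, then $A$ is exhausted, so such a path uses a remaining vertex $z\in Z$. If he is Breaker, then $Z$ is exhausted, so for every $i\in I$ there are remaining vertices $a_i\in A_i$ and $b_i\in B_i$.

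For $i\in I$ we define a connected set $K_i$ of even size. In game TR let $K_i=Y_i\cup\{y_i\}$; all of it remains, by safety. In game R let $K_i$ consist of $y_i$ and one of its remaining neighbors in $L$. Such a neighbor exists. Otherwise every remaining neighbor of $y_i$ would be equal or adjacent to $z$ (for Maker) or to $b_i$ (for Breaker), and $y_i$ would not be a cut vertex. Put
\[
K=\{z\}\cup\bigcup_{i\in I}K_i\quad\text{for Maker},\qquad
K=\bigcup_{i\in I}\bigl(K_i\cup\{a_i,b_i\}\bigr)\quad\text{for Breaker}.
\]
The set $K$ is connected. Its size is odd for Maker, who is the even player, and even for Breaker, who is the odd player. So some remaining vertex lies outside $K$, and Observation~\ref{obs_outside} gives the favorite a move outside $K$. This move preserves safety.

Now let $I=\{i\}$. In game R, Maker gets $y_i$ by Lemma~\ref{lem_even}. In game TR, Breaker continues as above with $K=Y_i\cup\{y_i\}$ and gets $y_i$. In the other two cases the favorite gives up $y_i$.

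\medskip
The opponent thus gains weight only in the opening and possibly from the last vertex of weight $1$. In game R the opening gives the opponent at most $\lfloor k/2\rfloor$ if the opponent is Alice, and at most $\lfloor(k-1)/2\rfloor$ if it is Bob. The last vertex is added only if the opponent is the even player. Hence $\val(G)\le\alpha$ if Bob is the favorite and $\val(G)\ge W-\beta$ if Alice is. By part (1) these are equalities, which proves Theorem~\ref{thm_R}.

In game TR the opening gives the opponent at most $1$ if the opponent is Alice, and nothing if it is Bob. The last vertex is added only if the opponent is the odd player. On even graphs the opponent therefore gets at most $1$. On odd graphs Alice as the opponent gets at most $2$, and Bob as the opponent gets nothing. This proves Theorem~\ref{thm_TR}. \qed

\subsection{Tolls and switches}

Both reductions for game T use the same framework. Let $\Gamma$ be a connected graph whose vertices are divided into \emph{tolls} and \emph{switches}. To obtain $G(\Gamma)$, replace each vertex $v$ by a clique $Y_v$ of $2k+1$ vertices of weight $0$, and join $Y_v$ to $Y_w$ for each edge $vw$. For each toll $v$, add a vertex $y_v$ of weight $1$ joined to $Y_v$. The graph $G(\Gamma)$ is $k$-connected, and $W$ is the number of tolls.

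The \emph{cell} of $v$ is $Y_v\cup\{y_v\}$ for a toll and $Y_v$ for a switch. Every cell is a clique, of even size for a toll and of odd size for a switch. A player \emph{opens} $v$ by taking the first vertex of its cell; until then $v$ is \emph{closed}. The open vertices always form a connected subset of $\Gamma$. \emph{Stage $r$} consists of the turns that begin with exactly $r$ open switches. Alice is \emph{on duty} in the even stages and Bob in the odd stages.

A player plays \emph{regularly} if he always follows the first applicable rule below.
\begin{enumerate}
\item[1)] If the opponent has just opened a toll $v$ and $y_v$ remains, take $y_v$.
\item[2)] If not on duty, or if all vertices of $\Gamma$ are open, take a vertex from the cell of an open vertex.
\item[3)] Choose a closed vertex $v$ adjacent to an open one (any $v$ in the first turn of the game), and take a vertex of $Y_v$.
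\end{enumerate}

\begin{lemma}\label{lem_regular}
Either player can play regularly, with arbitrary choices in rule 3). He then gets $y_v$ for every toll $v$ that his opponent opens after the first turn of the game.
\end{lemma}

\begin{proof}
In stage $r$ the cells of the open vertices have total size congruent to $r$ modulo $2$. When the player on turn is not on duty, the number of taken vertices has the other parity. So one of these cells has a remaining vertex, which is available because the cell is a clique.

For rule 3) it suffices that $Y_w$ contains a taken vertex for every open $w$. This fails only if the sole move so far was $y_w$, and then the player on turn is Bob, who is not on duty. For the same reason, a toll $v$ opened after the first turn is opened in $Y_v$, and rule 1) gives the last statement.
\end{proof}

To \emph{follow} a path of $\Gamma$ that starts at an open vertex means to choose its first closed vertex whenever rule 3) applies.

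\subsection{Proof of Theorem~\ref{thm_T}}

We reduce from the PSPACE-complete problem of deciding the truth of a formula
\[
\Phi=\exists x_1\forall x_2\cdots\exists x_{n-1}\forall x_n\;(c_1\wedge\dots\wedge c_\ell),
\]
where $n$ is even and the $c_i$ are nonempty clauses. Alice will win if and only if $\Phi$ is false. This suffices, since PSPACE is closed under complement.

\subsubsection{The construction}

Put $m=n+2\ell+1$, which is odd, and $M=2n+2$. Let $d_j=jM$ for $1\le j\le m$, and let $d_0=mM$. The graph $\Gamma$ has a toll $\rho$, adjacent to $2n$ tolls named after the literals $x_i$ and $\neg x_i$. For $0\le j\le m$ it contains \emph{arm $j$}, a path formed by $d_j$ tolls followed by a switch $s_j$. We call $d_j$ the \emph{length} of the arm. The first toll of arm $j$ is adjacent
\begin{itemize}
\item to $x_j$ and $\neg x_j$, if $1\le j\le n$;
\item to the literals of $c_i$, if $j=n+2i-1$ with $1\le i\le\ell$;
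\item to $\rho$, in all other cases.
\end{itemize}
Note that an automorphism of $\Gamma$ exchanges arms $0$ and $m$. Put
\[
D=d_0+(d_1+d_3+\dots+d_m),\qquad t=D+1+n/2.
\]
Since $d_2+d_4+\dots+d_{m-1}\le D-M$, there are at most $2D-M+2n+1<2t+1$ tolls so far. Add tolls adjacent only to $\rho$ until there are exactly $2t+1$. The number of switches is even, so $G=G(\Gamma)$ is an even graph with $W=2t+1$. It is constructed in polynomial time.

We will use the following consequence of (T): if the game starts outside arm $j$, then all tolls of this arm, and one of its neighbors outside the arm, are opened before $s_j$.

\subsubsection{The game}

In the intended play, the player on duty in stage $r$ makes his way to $s_r$. Any other order costs about $M$. The threshold $t$ allows Bob to open one literal of each of his variables and no more.

\begin{lemma}\label{lem_false}
If $\Phi$ is false, then $\val(G)\ge t+1$.
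\end{lemma}

\begin{proof}
Alice plays regularly and starts by opening $s_0$. In each even stage $r$ with $2\le r\le m-1$, her \emph{target} is the arm of least index whose switch is closed. This index lies between $1$ and $r$. She follows a path from $s_0$ through arm $0$, $\rho$, a literal if needed, and the target arm to its switch. In stage $m+1$ her choices are arbitrary. By Lemma~\ref{lem_regular}, it is enough to show that Bob opens at least $t+1$ tolls.

Alice opens nothing in stage $1$, so Bob opens all tolls of arm $0$ and $\rho$. All tolls of all arms are opened before stage $m+1$. Hence Bob also opens the tolls of every arm that is never a target. The targets have total length at most $d_2+d_4+\dots+d_{m-1}$, so Bob opens at least $D$ tolls in the arms. If the target in some stage $r$ has index less than $r$, he opens at least $D+M\ge t+1$ of them.

It remains to choose Alice's literals as long as the target in each even stage $r$ is arm $r$. At the beginning of such a stage with $r\le n$, the switch $s_{r-1}$ is open, and hence so is a literal of $x_{r-1}$. Alice gives $x_{r-1}$ a value that makes an open literal true. She gives $x_r$ the value prescribed by a winning strategy of the universal player in $\Phi$, and routes her path through the true literal of $x_r$. For $r>n$ her path uses no literal.

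Before stage $m+1$, the only literals Alice opens are therefore true literals of variables with even index. So Bob opens the true literals of the $n/2$ variables with odd index. The resulting assignment falsifies some clause $c_i$. A literal of $c_i$ is opened before $s_{n+2i-1}$, and since it is false, it is also opened by Bob. In total he opens at least $D+1+n/2+1=t+1$ tolls.
\end{proof}

\begin{lemma}\label{lem_true}
If $\Phi$ is true, then $\val(G)\le t$.
\end{lemma}

\begin{proof}
Let $v$ be the vertex of $\Gamma$ that Alice opens first. Let $a$ be the index of the arm containing $v$, with $a=0$ if $v$ lies in no arm. By symmetry we may assume that $a\ne m$. List the indices of the arms as $\pi_0,\pi_1,\dots,\pi_m$, where $\pi_0=a$ and the others appear in the order $1,2,\dots,m,0$.

Bob plays regularly. In each odd stage $r$ his \emph{target} is the first arm in the list whose switch is closed. It is arm $\pi_i$ for some $i\le r$. He follows a path from $v$ to this switch that meets no arm except arm $a$ and the target. By Lemma~\ref{lem_regular}, Alice gains only from $v$ and from the tolls opened by Bob. At most $2n+2=M$ of these lie outside the arms. So it suffices, in each of the following three cases, to show that at most $D-M$ of them lie in the arms.

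Suppose first that $1\le a\le m-1$. Then $d_{\pi_r}=d_r+M$ for $a\le r\le m-1$, and $d_{\pi_r}=d_r$ for the other $r\ge1$. Since $m-1$ is even, at most $m-1-a$ odd numbers $r$ satisfy $a\le r\le m-1$. Arm $a$ and the targets thus have total length at most
\[
aM+(d_1+d_3+\dots+d_m)+(m-1-a)M=D-M.
\]

Suppose next that $a=0$ and that the target in some odd stage $r$ has index less than $r$. Then again arm $0$ and the targets have total length at most $D-M$.

Thirdly, suppose that $v$ lies in no arm and that the target in every odd stage $r$ is arm $r$. Then $s_0$ was the first switch to be opened. Bob opens nothing in stage $0$, so he opens no toll of arm $0$, and he opens at most $D-d_0\le D-M$ tolls in the arms.

We are left with the plays in which $v$ lies in arm $0$ and the target in every odd stage $r$ is arm $r$. As long as the play has this form, Bob chooses his paths as follows. At the beginning of an odd stage $r$ with $3\le r\le n+1$, the switch $s_{r-1}$ is open, and he gives $x_{r-1}$ a value that makes an open literal true. In each odd stage $r<n$ he then sets $x_r$ by a winning strategy of the existential player, and goes through $\rho$ and the true literal of $x_r$. The resulting assignment satisfies all clauses. In stage $n+2i-1$ with $1\le i\le \ell$ he goes through $\rho$ and a true literal of $c_i$. In stage $m$ he uses no literal.

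Bob's paths contain only true literals, and those of the variables with even index are open before he uses them. He therefore opens at most $n/2$ literals, and Alice gains at most $D+1+n/2=t$.
\end{proof}

Since $W=2t+1$, Lemmas~\ref{lem_false} and~\ref{lem_true} prove Theorem~\ref{thm_T}. \qed

\subsection{Proof of Theorem~\ref{thm_gap}}

A \emph{cover} of a hypergraph is a set of vertices meeting every edge. We use a theorem of Dinur, Guruswami, Khot and Regev~\cite{DGKR}, in the unweighted bounded-degree form given by Guruswami and Lee~\cite[Section 2]{GL}.

\begin{theorem}[\cite{DGKR,GL}]
For every $\delta\in(0,1/2)$ there are constants $d$ and $\Delta$ for which the following is NP-hard: given a $d$-uniform hypergraph with $n$ vertices and maximum degree at most $\Delta$, distinguish the case that some cover has at most $\delta n$ vertices from the case that every cover has at least $(1-\delta)n$ vertices.
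\end{theorem}

Let $\delta=\varepsilon/4$, let $H$ be such a hypergraph, and fix a power of two $q\ge1/\delta$.

\subsubsection{The construction}

For each vertex of $H$ take a group of $q$ tolls, and let all $W=qn$ tolls form a clique in $\Gamma$. Given the set of open tolls, call a vertex of $H$ \emph{full} if its whole group is open. Call it \emph{live} if it belongs to an edge with no full vertex. Let $\lambda$ be the number of closed tolls in the groups of live vertices. Put $f=0$ if $q$ divides $\lambda$, and $f=1$ otherwise. For a toll $v$, let $z_v=1$ if $v$ is closed and $z_v=0$ if it is open.

\begin{lemma}\label{lem_poly}
One can compute in polynomial time a family $\mathcal{X}$ consisting of an even number of nonempty sets of tolls such that
\[
f\equiv\sum_{X\in\mathcal{X}}\ \prod_{v\in X}z_v \pmod 2 .
\]
\end{lemma}

\begin{proof}
Write $\lambda=\sum_v g_v$, where $g_v\in\{0,1\}$ indicates that $v$ is a closed toll in the group of a live vertex. Each $g_v$ depends on at most $d\Delta q$ of the variables, so it is a polynomial of bounded size over $\mathbb{F}_2$. By Lucas's theorem, the binary digit of $\lambda$ of value $2^i$ equals $\binom{\lambda}{2^i}$ modulo $2$. This is the elementary symmetric polynomial $\sigma_{2^i}$ of degree $2^i$ in the $g_v$. Hence
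\[
f=1-\prod_{0\le i<\log_2q}(1-\sigma_{2^i})
\]
over $\mathbb{F}_2$. As $d$, $\Delta$ and $q$ are constants, this can be expanded in polynomial time into a multilinear polynomial in the $z_v$. Let $\mathcal{X}$ be the family of its monomials. When all tolls are open we have $f=0$, so $\emptyset\notin\mathcal{X}$. When all tolls are closed we also have $f=0$, so $|\mathcal{X}|$ is even.
\end{proof}

For each $X\in\mathcal{X}$, add to $\Gamma$ a switch with neighborhood $X$. If an odd graph is required, add one more switch, adjacent to all tolls. Then $G=G(\Gamma)$ has the required parity.

\subsubsection{The game}

Call the player who is on duty when the number of closed switches is odd the \emph{coverer}, and the other player the \emph{counter}. The coverer is Bob if $G$ is even and Alice if $G$ is odd.

Call a position \emph{saturated} if some toll is open and no closed switch is adjacent to an open toll. The open vertices form a connected set and the switches are pairwise nonadjacent. So in a saturated position the closed switches correspond exactly to the sets $X\in\mathcal{X}$ with no open toll. By Lemma~\ref{lem_poly}, the coverer is then on duty if $f=1$, and the counter if $f=0$.

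In both strategies below the player plays regularly. When rule 3) applies in a position that is not saturated, he opens a toll if no toll is open yet, and a switch otherwise. Let $p$ be the number of tolls that he opens in saturated positions. By Lemma~\ref{lem_regular} his opponent gains at most $p+1$, the additional unit coming from the first toll opened in the game.

Suppose that $H$ has a cover $C$ with $|C|\le\delta n$. When the coverer uses rule 3) in a saturated position, we have $f=1$, so some edge has no full vertex. Hence some vertex of $C$ is not full, and he opens a toll in its group. Then $p\le\delta qn$, and the counter gains at most $\delta qn+1\le\varepsilon W$.

Suppose that every cover has at least $(1-\delta)n$ vertices. When the counter uses rule 3) in a saturated position, $q$ divides $\lambda$. If there is a live vertex, he opens a toll in its group; call this a \emph{counting move}. Otherwise he opens any toll.

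Divide the counting moves into at most $n$ classes according to the number of full vertices just before the move. Between two consecutive moves of one class the set of live vertices does not change. So $\lambda$ drops by a positive multiple of $q$, and at least $q$ tolls are opened from the first of the two moves up to, but not including, the second. These periods are disjoint, so there are at most $n+W/q=2n$ counting moves. Once no vertex is live, the full vertices form a cover, and at most $\delta qn$ tolls are still closed. The coverer therefore gains at most $2n+\delta qn+1\le4\delta qn=\varepsilon W$. \qed

\subsection{Proof of Theorem~\ref{thm_alg}}

For a vertex set $K$, let $N(K)$ be the set of vertices outside $K$ with a neighbor in $K$. Call a nonempty connected set $K$ \emph{stable} if every vertex of $N(K)$ has weight $0$ and has a neighbor of weight $1$ outside $K$. If $U$ is the set of vertices of weight $1$ outside a stable set $K$, then $K$ is a component of $G-(U\cup N(U))$. Hence there are at most $2^W|V(G)|$ stable sets.

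For a nonempty connected set $S$, let $\overline S$ be the stable set obtained by repeatedly adding a neighbor that violates the definition, say the first one in a fixed order. A vertex of weight $0$ is added only when all its neighbors of weight $1$ are already in the set. This implies the following.

\begin{observation}\label{obs_closure}
Let $K$ be stable and $v\in N(K)$, or let $K=\emptyset$ and let $v$ be any vertex. Every vertex of weight $1$ in $\overline{K\cup\{v\}}\setminus K$ can be reached from $v$ by a path whose vertices other than $v$ all have weight $1$. \qed
\end{observation}

Consider an auxiliary game that starts at $K=\emptyset$ and ends at $K=V(G)$. In position $K$, Alice moves if $|K|$ is even and Bob moves if $|K|$ is odd. The player chooses $v\in N(K)$, or any vertex $v$ if $K=\emptyset$. He replaces $K$ by $\overline{K\cup\{v\}}$ and is \emph{charged} for the vertices of weight $1$ that have been added. The charges sum to $W$, so one of the players has a strategy to be charged at most $W/2$. Dynamic programming over the stable sets finds such a player in time $2^W|V(G)|^{O(1)}$. We show that this player secures $(W-2)/4$ in game T.

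He simulates a play of the auxiliary game, with the same first move as the real play. If he is Alice, this move is given by his auxiliary strategy. After the first move of the game, he takes a vertex of weight $1$ whenever one is available. Call his other turns \emph{idle}.

In an idle turn, with $S$ the set of taken vertices, he first advances the auxiliary game. His own moves follow his strategy. If the opponent is to move and $S\not\subseteq K$, he lets the opponent choose a vertex of $S\cap N(K)$, which exists because $S$ is connected and meets $K$. He stops when $K=V(G)$, or when the opponent is to move and $S\subseteq K$. In both cases $S$ is a proper subset of $K$; in the second case this is because $|S|$ and $|K|$ have different parities. Since $K$ is connected, he can now take a vertex of $K\setminus S$, and he does so.

At an idle turn $N(S)$ has no vertex of weight $1$. By Observation~\ref{obs_closure}, all vertices charged to the opponent so far therefore lie in $S$. A vertex of weight $1$ that the opponent takes right after an idle turn is adjacent to the vertex just taken. So it lies in $K\setminus S$, as $K$ is stable, and it has been charged to our player. There are at most $W/2$ such vertices. Every other vertex of weight $1$ that the opponent takes is taken in his first turn or right after our player has taken one. If our player gains $g$, it follows that $W-g\le W/2+1+g$. Thus $g\ge(W-2)/4$. \qed

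\end{document}
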